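\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mon}{\mathrm{Mon}}

\title{Birational Morita equivalence beyond castling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

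\begin{abstract}
Two hypersurfaces are birationally Morita equivalent if their twisted fundamental groupoids are Morita equivalent after the singular loci are removed. Bischoff proved that castling equivalent linear free divisors have this property, and obtained in this way logarithmic flat connections which do not extend across the singular locus. We give a necessary and sufficient condition for birational Morita equivalence, valid for all reduced hypersurfaces. It shows that the converse to Bischoff's theorem holds for irreducible reductive linear free divisors and fails in general, and that every quiver linear free divisor is equivalent to a normal crossing divisor. For each normal crossing class we construct linear free divisors such that every logarithmic flat connection extends over one of them. With three or more components, castling cannot achieve this. For the discriminant of binary cubics, no equivalent linear free divisors achieve it.
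\end{abstract}

\tableofcontents

\section{Introduction}
Let $D$ be a reduced hypersurface in a connected complex manifold $X$, with singular locus $D^s$. Put $X^\times=X\setminus D^s$, $D^\times=D\setminus D^s$ and $U=X\setminus D$. Flat connections on $X^\times$ with logarithmic poles along $D^\times$ are the representations of a Lie groupoid, the twisted fundamental groupoid $\Pi(X^\times,D^\times)$. We call $(X,D)$ and $(X',D')$ \emph{birationally Morita equivalent} if $\Pi(X^\times,D^\times)$ and $\Pi(X'^\times,D'^\times)$ are Morita equivalent. Such an equivalence carries connections on $X^\times$ to connections on $X'^\times$.

The main theorem of Bischoff's paper \cite[Theorem 4.1]{Bis23} states that castling equivalent linear free divisors are birationally Morita equivalent. His motivation is the problem of extending a connection from $X^\times$ to $X$. For plane curves an extension always exists, by a theorem of Mebkhout \cite{Meb}. In higher dimensions Bischoff produces connections with no extension by starting from a connection defined on all of one linear free divisor and carrying it to a castling equivalent one. This suggests the following.

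\begin{question*}
(1) When are two hypersurfaces birationally Morita equivalent? For linear free divisors, is castling the only reason?

(2) Can every connection on $X^\times$ be carried to one which extends over some linear free divisor?
\end{question*}

\subsection*{Peripheral systems}
The \emph{peripheral system} of $(X,D)$ consists of $\pi_1(U)$, the fundamental groups of the punctured normal bundles of the components of $D^\times$, their maps to $\pi_1(U)$, and their meridians. Theorem \ref{thm:main} answers the first part of Question (1): \emph{two reduced hypersurfaces are birationally Morita equivalent if and only if their peripheral systems are isomorphic.} There is no hypothesis of freeness, linearity or homogeneity. In particular, the castling theorem holds for every hypersurface to which a castling transformation can be applied (Corollary \ref{cor:castling}).

These fundamental groups have appeared in closely related work. Gualtieri and Li \cite{GL} used them to classify the integrations of a real logarithmic tangent bundle, and Villatoro \cite{Vil} used similar data in his Morita classification of stable $b$-symplectic manifolds. In the holomorphic setting, Bischoff \cite{Bis20} proved a van Kampen theorem which decomposes $\Pi(X^\times,D^\times)$ into $\pi_1(U)$ and groupoids on the normal bundles. Theorem \ref{thm:main} is the classification that this decomposition suggests. We prove it directly, by constructing a bibundle.

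\subsection*{Linear free divisors}
Section \ref{sec:lfd} compares the two equivalence relations. A linear free divisor with $k$ components and trivial generic stabilizer is birationally Morita equivalent to the normal crossing divisor in $\C^k$. Hence the class of a quiver linear free divisor depends only on the number of vertices (Corollary \ref{cor:quiver}). Irreducible linear free divisors form exactly four classes, and among the reductive ones the converse to the castling theorem holds (Theorem \ref{thm:irred}). The converse fails for every number $k\geq 2$ of components (Example \ref{ex:converse} and Remark \ref{rem:infinite}).

\subsection*{Extension after a Morita equivalence}
Section \ref{sec:ext} treats Question (2). For all $k\geq2$ and $N\geq 1$ we construct a linear free divisor in the class of the normal crossing divisor in $\C^k$ with the following property (Theorem \ref{thm:resolve}): \emph{every connection, of any rank, extends over it, provided that no two eigenvalues of a residue differ by an integer greater than $N$.} So Question (2) has a positive answer for normal crossing divisors and for all quiver linear free divisors, with any connected reductive structure group. The proof has two steps.
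\begin{enumerate}
\item We add one component at a time, in such a way that each new equation vanishes to high order where the earlier components meet. A component is added by means of a Hilbert--Burch matrix, as in constructions of Buchweitz--Conca \cite[\S8]{BC} and Buchweitz--Pike \cite[\S5]{BP}. The new point is to reach an arbitrary order of vanishing while keeping the matrix linear and equivariant.
\item A connection is described by $k$ filtrations of a vector space, as in Klyachko's theory \cite{Kly}. The high order of vanishing lets us write down a global frame adapted to all of them.
\end{enumerate}
These divisors are not reductive for $k\geq3$, and they cannot be. By Theorem \ref{thm:negative}, reductive divisors suffice only for the classes of the normal crossing divisors in $\C$ and $\C^2$. The same theorem answers Question (2) negatively for three of the four irreducible classes. We do not decide Question (2) for the remaining classes, those with at least two components which do not contain a normal crossing divisor.

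\section{Twisted fundamental groupoids}\label{sec:groupoids}
Throughout the paper, Lie groupoids and bibundles are holomorphic and may be non-Hausdorff. A \emph{connection} is a flat logarithmic connection, on a vector bundle unless a structure group is named. In this section $D$ is smooth, with connected components $D_i$.

Let $Y$ be the complement of the zero section in $\cO_X(D)$, and let $\sigma$ be the canonical section of $\cO_X(D)$. Define $t:Y\to\C$ by $\sigma(x)=t(y)y$ for $y$ over $x$. If $z$ is a local equation of $D$ and $w$ is the corresponding fibre coordinate, then $t=z/w$. So $t$ is a submersion, and $t(\lambda y)=\lambda^{-1}t(y)$. For $c\neq0$ the fibre $Y_c$ projects isomorphically onto $U$. The fibre $Y_0$ is the union of the punctured normal bundles $\nu_i^\times$ of the $D_i$.

Let $\Mon(Y)$ be the groupoid of homotopy classes of paths in the fibres of $t$. Its source fibres are simply connected, and projection to $X$ identifies $\ker(dt)/\C^*$ with $T_X(-\log D)$. Hence the source simply connected integration of $T_X(-\log D)$ is
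\[
\Pi(X,D)=\Mon(Y)/\C^*.
\]

\begin{definition}
Let $P=\pi_1(U)$ and $P_i=\pi_1(\nu_i^\times)$. Let $\mu_i\in P_i$ be the class of a positively oriented circle in a fibre of $\nu_i^\times$. It is central. Pushing loops from $Y_0$ into $Y_\varepsilon\cong U$, for small $\varepsilon>0$, defines $\iota_i:P_i\to P$ up to conjugation. This is also the map induced by a tubular neighbourhood. The \emph{peripheral system} is the collection $(P,P_i,\mu_i,\iota_i)$.

An \emph{isomorphism} of peripheral systems consists of a bijection $i\mapsto i'$ and isomorphisms $\alpha:P\to P'$ and $\alpha_i:P_i\to P'_{i'}$, such that $\alpha_i(\mu_i)=\mu'_{i'}$ and $\alpha\iota_i$ is conjugate to $\iota'_{i'}\alpha_i$. The peripheral system of a singular hypersurface is that of $(X^\times,D^\times)$.
\end{definition}

\begin{lemma}\label{lem:K}
Let $K\subset\Pi(X,D)$ be the set of isotropy arrows which act trivially on the normal space of their orbit. Then $K$ is an \'etale bundle of groups over $X$, with fibre $\pi_1(U,x)$ at $x\in U$ and fibre $P_i$ at $x\in D_i$. Continuation in $K$ along a path leaving $D_i$ transversally gives $\iota_i$. Moreover $\mu_i=\exp(2\pi\sqrt{-1}\,e)$, where $e$ is the element of the isotropy Lie algebra acting as the identity on the normal line.
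\end{lemma}
\begin{proof}
An isotropy arrow at $x$ is represented by a path in a fibre of $t$ from some $y$ to $\lambda y$. If $x\in U$, then $\lambda=1$. If $x\in D_i$, then pushing the path into nearby fibres shows that it acts on the normal line by $\lambda$. So $K$ consists of the classes of loops. A loop deforms to nearby base points and fibres, uniquely up to homotopy. This gives the \'etale structure and the description of $\iota_i$. Finally, $\exp(\theta e)$ is represented by the path $s\mapsto e^{s\theta}y$.
\end{proof}

\subsection*{Filtered representations}
We recall the classical description of connections; see \cite{Del}, \cite[Appendix C]{EV} and \cite{Sim}. Let $W$ be a finite dimensional representation of $P$. Let $E_0$ be its Deligne extension, whose residues have eigenvalues with real part in $[0,1)$. A $P_i$-stable subspace $F\subset W$ defines a subbundle $E_0(F)$ near $D_i$. By a \emph{filtration} we mean a decreasing $\Z$-filtration which begins with the whole space and ends with zero. Given a $P_i$-stable filtration $F_i$ for each $i$, replace $E_0$ near $D_i$ by
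\begin{equation}\label{eq:lattice}
\sum_a z^{-a}E_0(F_i^a).
\end{equation}
This is an equivalence from the category of such filtered representations to the category of connections on $(X,D)$. Indeed, $\nabla_{z\partial_z}$ has disjoint spectra on the quotients $z^aE_0/z^{a+1}E_0$, so every stable lattice has the form \eqref{eq:lattice} for a unique filtration. The residue along $D_i$ has eigenvalues $\rho-a$, where $\rho$ runs over the eigenvalues of the residue of $E_0$ on $F_i^a/F_i^{a+1}$.

\section{Birational Morita equivalence}
In this section we show that the peripheral system is a complete invariant, and we apply this to castling.

\begin{theorem}\label{thm:main}
Let $D\subset X$ and $D'\subset X'$ be reduced hypersurfaces in connected complex manifolds. Then $(X,D)$ and $(X',D')$ are birationally Morita equivalent if and only if their peripheral systems are isomorphic.
\end{theorem}
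\begin{proof}
We may assume that $D$ and $D'$ are smooth.

Suppose that $Q$ is a principal bibundle, with moment maps $p:Q\to X$ and $p':Q\to X'$. It matches $U$ with $U'$ and each orbit $D_i$ with an orbit $D'_{i'}$. For $q\in Q$, the equation $g\cdot q=q\cdot g'$ defines an isomorphism between the isotropy groups at $p(q)$ and $p'(q)$. It depends continuously on $q$ and intertwines the normal representations. Hence $p^*K\cong p'^*K'$ as \'etale bundles of groups. A point $q_0$ over $U$ gives an isomorphism $\alpha:P\to P'$, and a point $q_i$ over $D_i$ gives an isomorphism $\alpha_i:P_i\to P'_{i'}$. By Lemma \ref{lem:K}, $\alpha_i(\mu_i)=\mu'_{i'}$. The fibres of $p$ are connected, so $p^{-1}(U)$ is connected. Join $q_i$ to $q_0$ by a path which leaves $p^{-1}(D)$ transversally and then stays in $p^{-1}(U)$. Continuation along it gives $\alpha\iota_i=\iota'_{i'}\alpha_i$.

Conversely, suppose that we are given an isomorphism of peripheral systems. Choose representatives of the maps $\iota'_{i'}$ so that $\alpha\iota_i=\iota'_{i'}\alpha_i$. Let
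\[
Z=Y\times_\C Y',\qquad R=Z/\C^*,
\]
where $\C^*$ acts diagonally. The manifold $R$ contains the smooth hypersurface $R_0=(Y_0\times Y_0')/\C^*$, and $R\setminus R_0=U\times U'$. The construction of Section \ref{sec:groupoids} applied to $(R,R_0)$ returns $Z\to\C$. Therefore the component $R_{ij}=(\nu_i^\times\times\nu_j'^\times)/\C^*$ of $R_0$ has punctured normal bundle $\nu_i^\times\times\nu_j'^\times$ and peripheral map $\iota_i\times\iota'_j$. Its own fundamental group is $(P_i\times P_j')/\langle(\mu_i,\mu_j')\rangle$.

We construct an \'etale space $Q\to R$ from two coverings. Let $Q_1\to U\times U'$ be the covering defined by the action
\[
(g,g')\cdot b=\alpha(g)\,b\,g'^{-1}
\]
of $P\times P'$ on $P'$. The same formula with $\alpha_i$ defines an action of $P_i\times P'_{i'}$ on $P'_{i'}$. The element $(\mu_i,\mu'_{i'})$ acts trivially, since $\alpha_i(\mu_i)=\mu'_{i'}$ is central. This gives a covering $Q_0$ of $R_{ii'}$. We take $Q_0$ to be empty over the other components of $R_0$.

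Let $r:T\to R_0$ be a tubular neighbourhood. The map $\iota'_{i'}:P'_{i'}\to P'$ is equivariant for $\iota_i\times\iota'_{i'}$. So it defines a map of coverings $\gamma:r^*Q_0\to Q_1$ over $T\setminus R_0$. Let $Q$ be the pushout of \'etale spaces obtained from $Q_1\sqcup r^*Q_0$ by identifying each point in the domain of $\gamma$ with its image. Then $Q$ restricts to $Q_1$ over $R\setminus R_0$ and to $Q_0$ over $R_0$. It inherits a complex structure from $R$.

Let $\widetilde Q=Q\times_RZ$. Over each fibre $Y_c\times Y_c'$ it is a covering. Lifting paths in the two factors therefore gives commuting actions of $\Mon(Y)$ and $\Mon(Y')$ on $\widetilde Q$. These actions are continuous. Indeed, a path with $c\neq0$ and all nearby paths are lifted in the covering $Q_1$. A path with $c=0$ and all nearby paths lie over $T$, so they can be lifted in the covering $r^*Q_0$. Since $\widetilde Q\to Z$ is \'etale, the actions are holomorphic.

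The maps $\alpha$ and $\alpha_i$ are bijective. Hence the fibre of $\widetilde Q\to Y$ over $y\in Y_c$ is a universal cover of one component of $Y'_c$, and likewise with $Y$ and $Y'$ exchanged. So both moment maps are surjective submersions, and each groupoid acts freely and transitively on the fibres of the opposite moment map. The map $\widetilde Q\times_{Y'}\Mon(Y')\to\widetilde Q\times_Y\widetilde Q$ is then a bijection of \'etale spaces over $Y\times_\C Y'\times_\C Y'$, hence a biholomorphism. The same holds on the other side, so $\widetilde Q$ is a principal bibundle. Everything is $\C^*$-equivariant, and the quotient $Q=\widetilde Q/\C^*$ is a Morita equivalence between $\Pi(X,D)$ and $\Pi(X',D')$.
\end{proof}

\subsection*{Castling of arbitrary hypersurfaces}

\begin{lemma}\label{lem:pullback}
Let $\varphi:X'\to X$ be a holomorphic map of connected manifolds and let $D\subset X$ be a reduced hypersurface. Let $\Sigma\subset X$ be an analytic subset such that $\Sigma\cap X^\times$ has codimension at least $3$ and $\varphi^{-1}(\Sigma)$ has codimension at least $2$. Suppose that over $X\setminus\Sigma$ the map $\varphi$ is a fibre bundle with connected, simply connected fibres. Then $(X',\varphi^{-1}(D))$ is birationally Morita equivalent to $(X,D)$.
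\end{lemma}
\begin{proof}
The map $\varphi$ is a submersion outside codimension $2$, so it pulls a reduced equation of $D$ back to a reduced equation of $D'=\varphi^{-1}(D)$. Hence it maps $X'^\times$ to $X^\times$, transversally to $D^\times$. It therefore lifts to a map of the spaces $Y$ over $\C$, and induces a map of peripheral systems.

Let $X'_0=\varphi^{-1}(X^\times\setminus\Sigma)$. The fibre bundle $X_0'\to X^\times\setminus\Sigma$ induces an isomorphism of peripheral systems. So does the inclusion $X^\times\setminus\Sigma\subset X^\times$, which removes sets of codimension at least $2$ from $U$ and from each $\nu_i^\times$. The inclusion $X'_0\subset X'^\times$ removes only proper analytic subsets from $U'$ and from the punctured normal bundles. So it is bijective on the set of components and surjective on all the groups. Its composite with $\varphi$ induces an isomorphism, so $\varphi$ does too. Now apply Theorem \ref{thm:main}.
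\end{proof}

Let $V$ be an $n$-dimensional vector space with a volume form, let $1\leq r<n$, and let $T$ be a connected complex manifold. Put
\[
X_1=\Hom(\C^r,V)\times T,\qquad X_2=\Hom(\C^{n-r},V^*)\times T,
\]
and let $I_j\subset X_j$ be the locus of injective maps. The volume form identifies $I_1/SL(r,\C)$ with $I_2/SL(n-r,\C)$. Both are $C\times T$, where $C$ is the punctured cone over the Grassmannian. An $SL(r,\C)$-invariant reduced hypersurface $D_1\subset X_1$ thus determines a hypersurface in $C\times T$, and hence one in $I_2$. By the Remmert--Stein theorem its closure is a hypersurface $D_2\subset X_2$, which we call the \emph{castling transform} of $D_1$.

\begin{corollary}\label{cor:castling}
Every $SL(r,\C)$-invariant reduced hypersurface in $X_1$ is birationally Morita equivalent to its castling transform.
\end{corollary}
\begin{proof}
The complements of $I_1$ and $I_2$ have codimensions $n-r+1$ and $r+1$. If $2\leq r\leq n-2$, apply Lemma \ref{lem:pullback} to each of the maps
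\[
X_1\leftarrow I_1\to C\times T\leftarrow I_2\to X_2.
\]
If $r=n-1\geq2$, apply it to the map $X_1\to X_2=V^*\times T$ given by the maximal minors, with $\Sigma=\{0\}\times T$. The case $r=1$, $n\geq3$ is symmetric. If $n=2$, the two pairs are isomorphic.
\end{proof}

When $T$ is a point and $D_1$ is a linear free divisor, this is the equivalence asserted in \cite[Theorem 4.1]{Bis23}.

\section{Linear free divisors}\label{sec:lfd}
In this section we compare birational Morita equivalence with castling equivalence.

Let $(V,D)$ be a linear free divisor with components $D_1,\dots,D_k$. Its \emph{group} $G$ is the identity component of the group of linear maps preserving $D$. We call $D$ reductive if $G$ is. We use the following facts from \cite[\S2.1]{GMS} and \cite[\S4]{Bis23}. The action gives an isomorphism $\mathfrak g\otimes\cO_V\cong T_V(-\log D)$, and $\Pi(V,D)=\widetilde G\ltimes V$, where $\widetilde G$ is the universal cover. The orbits in $V^\times$ are $U$ and the components of $D^\times$, and the stabilizer $\Gamma\subset G$ of a point of $U$ is finite. Conversely, suppose that a connected linear group of dimension $\dim V$ acts on $V$, and that the determinant of its vector fields is reduced. By Saito's criterion \cite{Sai}, this determinant defines a linear free divisor with the given group.

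\begin{proposition}\label{prop:lfd}
The group $P$ is a central extension of $\Gamma$ by $\pi_1(G)$. Each $\iota_i$ is injective, and its image contains $\pi_1(G)$. If $\Gamma$ is trivial, then $(V,D)$ is birationally Morita equivalent to the normal crossing divisor $x_1\cdots x_k=0$ in $\C^k$.
\end{proposition}
\begin{proof}
The group $P$ is the stabilizer in $\widetilde G$ of a point of $U$, which gives the first claim. The bundle $K\subset\widetilde G\times V^\times$ of Lemma \ref{lem:K} is Hausdorff, so $\iota_i$ is injective. The elements of $\pi_1(G)\subset\widetilde G$ give constant sections of $K$, so they lie in the image of $\iota_i$.

If $\Gamma$ is trivial, then every $\iota_i$ is an isomorphism and $P$ is abelian. Hence $P=H_1(U,\Z)$, which is freely generated by the $k$ meridians. This is the peripheral system of the normal crossing divisor, and Theorem \ref{thm:main} applies.
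\end{proof}

A \emph{quiver linear free divisor} \cite{BM} is one whose group is $\prod_v GL(d_v,\C)/\C^*$, acting on the representation space of a connected quiver with all $d_v>0$.

\begin{corollary}\label{cor:quiver}
A quiver linear free divisor with $k+1$ vertices is birationally Morita equivalent to the normal crossing divisor in $\C^k$. Two quiver linear free divisors are birationally Morita equivalent if and only if their quivers have the same number of vertices.
\end{corollary}
\begin{proof}
The automorphism group of a quiver representation is connected. So $\Gamma$ is finite and connected, hence trivial. The number of components is the rank of $P=\pi_1(G)$, which is $k$.
\end{proof}

\begin{example}\label{ex:converse}
Write $q=ax^2+2bxy+cy^2$ for a binary quadratic form and $v$ for a vector in $\C^2$. Consider
\[
\{a(b^2-ac)=0\}\subset\C^3,\qquad\{q(v)(b^2-ac)=0\}\subset\C^3\times\C^2.
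\]
The first is preserved by a Borel subgroup of $GL(2,\C)$, and the second by $SL(2,\C)\times(\C^*)^2$. In both cases there is an open orbit, and the degree of the divisor equals the dimension of the space and of the group. So both are linear free divisors. They have the same pullback under the maps
\[
(g,q)\mapsto q,\qquad (g,q)\mapsto(q\circ g^{-1},ge_1)
\]
defined on $SL(2,\C)\times\C^3$. The second map is a bundle with fibre $\C$ over $\{v\neq0\}$, and $\{v=0\}$ lies in the singular locus. By Lemma \ref{lem:pullback} the two divisors are birationally Morita equivalent. They are not castling equivalent. Castling changes only a special linear factor of the group, so it preserves the dimension of the unipotent radical, and only the second divisor is reductive.

The converse also fails among reductive divisors. Take $w$ times the product of the three maximal minors of a $2\times3$ matrix. This is a quiver linear free divisor in $\C^7$, so it is equivalent to the normal crossing divisor in $\C^4$. Its components have degrees $2,2,2,1$, whereas castling multiplies all degrees by a common factor \cite[\S2.3]{GMS}.
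\end{example}

\subsection*{Irreducible divisors}
The next proof uses the passage to a fibre of an equivariant projection, a standard device in the theory of prehomogeneous vector spaces \cite{SK}.

\begin{proposition}\label{prop:reduce}
Let $(V,D)$ be an irreducible linear free divisor. There is a birational Morita equivalence with an irreducible reductive linear free divisor $(V_1,D_1)$, which carries connections extending over $V$ to connections extending over $V_1$.
\end{proposition}
\begin{proof}
We prove this more generally for an irreducible hypersurface $D$ in an affine space $\A$, on which a connected linear algebraic group $G$ acts by affine transformations with $\mathfrak g\otimes\cO_\A\cong T_\A(-\log D)$. Again $\Pi(\A,D)=\widetilde G\ltimes\A$, and $U$ and $D^\times$ are orbits. We argue by induction on $\dim\A$. Dividing by a maximal proper submodule of the space of translations gives an equivariant affine surjection $q:\A\to\A_1$, where the linear part of the action on $\A_1$ is irreducible. The set $\Omega=q(U)$ is an open orbit.

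Suppose first that $q(D)$ is dense. Then $q(D^\times)=\Omega$, so $q^{-1}(\A_1\setminus\Omega)\subset D^s$. Hence the complement of $\Omega$ has codimension at least $2$, and $\pi_1(\Omega)=\pi_2(\Omega)=0$. For $a\in\Omega$, the stabilizer $\widetilde G_a$ is therefore connected and simply connected. Let $\A'=q^{-1}(a)$ and $D'=D\cap\A'$. Since $q^{-1}(\Omega)=G\times_{G_a}\A'$ and $G_a$ is connected, $(\A',D',G_a)$ satisfies our hypotheses. The groupoid $\Pi(\A',D')=\widetilde G_a\ltimes\A'$ is the restriction of $\Pi(\A,D)$ to $\A'$, which is transverse to the orbits and meets both $U$ and $D^\times$. So restriction is a birational Morita equivalence. It preserves extendability, and we conclude by induction.

Suppose instead that the closure $D_1$ of $q(D)$ is a proper subset. Then $D=q^{-1}(D_1)$, since the right side is irreducible. So $(\A,D)$ is the product of $(\A_1,D_1)$ with an affine space. The divisor $D_1$ is then free, and the full groupoids $\Pi(\A,D)$ and $\Pi(\A_1,D_1)$ are Morita equivalent. It remains to show that $D_1$ is a reductive linear free divisor.

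The unipotent radical of $G$ acts on $\A_1$ by translations, which form a submodule. This submodule preserves $D_1$, so it is zero by irreducibility. Hence the image $G_1$ of $G$ is reductive. It has a fixed point, so it acts linearly on a vector space $V_1=\A_1$. Scalars commute with $G_1$, so $D_1=V_1\setminus\Omega$ is a cone. The logarithmic vector fields of $D_1$ are generated by $\mathfrak g_1$: lift such a field to $\A$, expand it in terms of $\mathfrak g$, and restrict to a section of $q$. They thus form a graded free module generated by the linear fields in $\mathfrak g_1$. Hence $D_1$ is a linear free divisor with group $G_1$.
\end{proof}

\begin{theorem}\label{thm:irred}
There are exactly four birational Morita classes of irreducible linear free divisors. Two irreducible reductive linear free divisors are birationally Morita equivalent if and only if they are castling equivalent.
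\end{theorem}
\begin{proof}
By \cite[\S2.3]{GMS}, every irreducible reductive linear free divisor is castling equivalent to the origin in $\C$ or to the discriminant in one of
\[
S^3\C^2,\qquad S^2\C^3\otimes\C^2,\qquad\Lambda^2\C^5\otimes\C^4 .
\]
By Proposition \ref{prop:reduce} and Corollary \ref{cor:castling}, it suffices to show that these four are inequivalent. Their generic stabilizers are the trivial group and the symmetric groups $S_3$, $S_4$, $S_5$ \cite{WY}. These groups have trivial centre. By Proposition \ref{prop:lfd}, $\Gamma$ is therefore the quotient of $P$ by its centre, which is a Morita invariant.
\end{proof}

\section{Extension after a Morita equivalence}\label{sec:ext}
In this section we study Question (2). We give $\C^k$ its normal crossing divisor, so that $(\C^k)^\times$ is the set of points with at most one vanishing coordinate. Recall from \cite[Lemma 3.1]{Bis23} that for a free divisor in a vector space $V$, restriction of connections to $V^\times$ is fully faithful, and a connection on $V^\times$ extends if and only if its underlying bundle is trivial.

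\begin{theorem}\label{thm:resolve}
Let $k\geq2$ and $N\geq1$. There is a linear free divisor $(V_{k,N},D_{k,N})$, whose components have equations $f_1,\dots,f_k$, with the following properties.
\begin{enumerate}
\item Pullback along $f=(f_1,\dots,f_k):V_{k,N}^\times\to(\C^k)^\times$ is induced by a birational Morita equivalence.
\item Let $E$ be a connection on $(\C^k)^\times$, of any rank. If no two eigenvalues of a residue of $E$ differ by an integer greater than $N$, then $f^*E$ extends over $V_{k,N}$.
\end{enumerate}
\end{theorem}

We will construct the divisor so that
\begin{equation}\label{eq:deep}
f_j\ \in\ \Big(\prod_{l<j,\ l\neq i}f_l^{\,N}\ :\ i<j\Big)\qquad\text{for }2\leq j\leq k.
\end{equation}
For $j=2$ the ideal on the right is the unit ideal. We first show why this condition is useful.

\subsection*{Adapted frames}

\begin{lemma}\label{lem:frame}
Let $f_1,\dots,f_k$ be nonzero polynomials on a vector space $V$ which satisfy \eqref{eq:deep}. Let $F_1,\dots,F_k$ be filtrations of a vector space $W$, each with its jumps in an interval of length $N$. Then there is an invertible matrix $g$ over $\C[V][(f_1\cdots f_k)^{-1}]$ such that, for each $i$,
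\[
g(W\otimes\cO)=\sum_a f_i^{-a}F_i^a\otimes\cO
\]
at every point where $f_i$ is the only one of the $k$ polynomials that vanishes.
\end{lemma}
\begin{proof}
If a grading splits $F_i$, and $\lambda(z)$ acts by $z^a$ in degree $a$, then the right side equals $\lambda(f_i)^{-1}(W\otimes\cO)$. This settles the case $k=1$, and we use induction on $k$.

Choose a splitting $W=\bigoplus W_a$ of $F_k$, with cocharacter $\lambda$. Let $\mathcal U$ be the group of all $u$ with $(u-1)F_k^a\subset F_k^{a+1}$ for all $a$. Any two filtrations have a common splitting, and any two splittings of $F_k$ are conjugate under $\mathcal U$. So for $i<k$ we can write $F_i=u_i\bar F_i$, where $u_i\in\mathcal U$ and $\bar F_i$ is a direct sum of filtrations of the $W_a$. Split $\bar F_i$ by a cocharacter $\lambda_i$ which preserves each $W_a$. The inductive hypothesis, applied to each $W_a$, gives a matrix $\bar g$ adapted to $\bar F_1,\dots,\bar F_{k-1}$. It is invertible wherever $f_1\cdots f_{k-1}\neq0$.

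The matrix $u_i(z)=\lambda(z)u_i\lambda(z)^{-1}\in\mathcal U$ is polynomial in $z$, and $u_i(0)=1$. By \eqref{eq:deep} we can write $f_k=t_1+\dots+t_{k-1}$, where $t_i$ is divisible by $f_l^N$ for all $l<k$ with $l\neq i$. Put
\[
u=u_1(t_1)\cdots u_{k-1}(t_{k-1}),\qquad g=\lambda(f_k)^{-1}\,u\,\bar g.
\]
Modulo $f_i^N$ we have $t_i\equiv f_k$ and $t_l\equiv0$ for $l\neq i$. Hence
\begin{equation}\label{eq:congruence}
u\equiv u_i(f_k)\pmod{f_i^N}\qquad\text{for }i<k.
\end{equation}

Where only $f_k$ vanishes, $\lambda(f_k)g=u\bar g$ is regular and invertible, as required. Where only $f_i$ vanishes, with $i<k$, we need the same for
\[
\lambda_i(f_i)u_i^{-1}g=\lambda(f_k)^{-1}\cdot\Big(\lambda_i(f_i)\,u_i(f_k)^{-1}u\,\lambda_i(f_i)^{-1}\Big)\cdot\Big(\lambda_i(f_i)\bar g\Big).
\]
The first and last factors are regular and invertible there. Conjugation by $\lambda_i(f_i)$ introduces poles of order at most $N$, so the middle factor is regular by \eqref{eq:congruence}. Its determinant is $1$.
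\end{proof}

\subsection*{Linear presentations}
Let $(V,D)$ be a linear free divisor with group $G$. A \emph{presentation} is a $G$-equivariant linear map $M:V\to\Hom(A,B)$, where $A$ and $B$ are $G$-modules with $\dim B=\dim A+1$, such that the maximal minors of $M$ have no common factor. Put
\[
h_M(v,c)=\det\big(M(v)\,|\,c\big),\qquad c\in B.
\]
This polynomial is linear in $c$ with coprime coefficients, so it is irreducible. A \emph{mark} of $M$ is a vector $b\in B$ which spans a $G$-stable line and whose \emph{value} $h_M(v,b)$ is not identically zero. We ignore nonzero constant factors in these polynomials.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item Let $M_1,\dots,M_s$ be presentations with marks $b_1,\dots,b_s$ whose values $g_1,\dots,g_s$ are pairwise coprime. Then there is a presentation $M$, whose module $B$ is a quotient of $\bigoplus B_i$, with
\begin{equation}\label{eq:glue}
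h_M(v,c_1+\dots+c_s)=\sum_i h_{M_i}(v,c_i)\prod_{l\neq i}g_l .
\end{equation}
Each mark of $M_i$ gives a mark of $M$, with its value multiplied by $\prod_{l\neq i}g_l$.
\item If some presentation has two marks with coprime values $g$ and $g'$, then for each $N\geq1$ some presentation has marks with values $g^N$ and $g'^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Twisting $A_i$ and $B_i$ by a character, we may assume that $b_i$ is invariant. Let $A=\bigoplus A_i$. Let $B$ be obtained from $\bigoplus B_i$ by identifying all the $b_i$ with a single vector $b$, and let $M$ be the induced map. Both sides of \eqref{eq:glue} are well-defined linear forms on $B$ which vanish on $M(v)A$. Both take the value $g_1\cdots g_s$ on $b$; for the left side this is because $A\to B/\C b$ is block diagonal. For general $v$ the space $B$ is spanned by $M(v)A$ and $b$, so the two sides agree.

Given an irreducible polynomial, choose $i$ so that it divides no $g_l$ with $l\neq i$. Then it fails to divide some coefficient of the $i$th term of \eqref{eq:glue}. So the minors of $M$ are coprime. The claim about marks follows from \eqref{eq:glue}.

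For the second part, suppose that we have marks with values $g^N$ and $g'^N$. Apply the first part to the mark with value $g'^N$ and the mark with value $g$ of the original presentation. The two remaining marks acquire the values $g^{N+1}$ and $g'^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolve}]
Fix $N$. By induction on $k$ we construct $(V,D)=(V_{k,N},D_{k,N})$ satisfying \eqref{eq:deep} and the following conditions.
\begin{enumerate}
\item[(a)] The polynomial $f_1$ is linear.
\item[(b)] For each $i$, some presentation has two marks with coprime values, one of which is $f_i$.
\item[(c)] We have $V^\times=f^{-1}((\C^k)^\times)$, and $f:V^\times\to(\C^k)^\times$ is a composite of fibre bundles whose fibres are affine spaces.
\end{enumerate}
For $k=2$ take $V=\C^2$ with $f_i=x_i$. For (b), take $A=\C$, $B=V$ and $M(v)=v$, marked by the coordinate vectors.

Suppose that $(V,D)$ has been constructed for $k$, with group $G$. By (b) and Lemma \ref{lem:glue}(2), for each $i$ there is a presentation with a mark of value $f_i^N$. Apply Lemma \ref{lem:glue}(1) to these marks, and let $M:V\to\Hom(A,B)$ be the result. It has a mark $b$ with value $(f_1\cdots f_k)^N$. Define
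\[
V^+=V\oplus B,\qquad G^+=(G\times\C^*)\ltimes A,\qquad f_{k+1}=h_M .
\]
Here $\C^*$ scales $A$ and $B$, and $a\in A$ acts by $(v,c)\mapsto(v,c+M(v)a)$. This action is linear and faithful, and $\dim G^+=\dim V^+$. The matrix of its vector fields is block triangular, with determinant $f_1\cdots f_k\cdot\det(M(v)\,|\,c)=f_1\cdots f_{k+1}$. This is reduced, so it defines a linear free divisor $D^+$ with group $G^+$. Formula \eqref{eq:glue} gives \eqref{eq:deep} for $j=k+1$, and (a) is unchanged.

For (b) with $i\leq k$, pull back the old presentations along $V^+\to V$. For $i=k+1$, let $A'=A\oplus\C e$ and $B'=B\oplus\C e'$, and define
\[
M'(v,c)a=M(v)a,\qquad M'(v,c)e=c-f_1(v)e'.
\]
This is linear in $(v,c)$, by (a). Let $G\times\C^*$ fix $e$ and act on $e'$ by the character of $f_1$. Let $a\in A$ act trivially on $A$ and $B'$, and send $e$ to $e-a$. Then $M'$ is $G^+$-equivariant. Expanding the determinant along the row of $e'$ gives
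\[
h_{M'}\big((v,c),\,c'+se'\big)=s\,f_{k+1}(v,c)+f_1(v)\,h_M(v,c').
\]
So $M'$ is a presentation, and its marks $e'$ and $b$ have the coprime values $f_{k+1}$ and $f_1(f_1\cdots f_k)^N$.

For (c), note that $M(v)$ fails to be injective only on a $G$-stable set of codimension at least $2$. This set misses $V^\times$, whose orbits have codimension at most $1$. Hence $(v,c)\mapsto(v,f_{k+1}(v,c))$ is a bundle of affine spaces over $V^\times\times\C$. The divisor $D^+$ is singular at all points over $D^s$. Composing with $f\times\mathrm{id}$ gives (c) for $k+1$. This completes the construction.

The pullback of a source simply connected groupoid along a fibre bundle with contractible fibres is again source simply connected. So by (c), $\Pi(V^\times,D^\times)$ is the pullback along $f$ of the twisted fundamental groupoid of $(\C^k)^\times$. This proves the first assertion of the theorem.

For the second, use the description in Section \ref{sec:groupoids}. Since $P=P_i=\Z^k$, the connection $E$ is given by a representation $W$ of $\Z^k$ with $k$ invariant filtrations. These respect the decomposition of $W$ into simultaneous generalized eigenspaces, so we may assume that each $\mu_i$ has one eigenvalue. The hypothesis on the residues then puts the jumps of each $F_i$ in an interval of length $N$. The Deligne extension is $W\otimes\cO$, with connection $d+\sum R_i\,dx_i/x_i$ for commuting constant matrices $R_i$, and $E_0(F)=F\otimes\cO$ for invariant $F$. By \eqref{eq:lattice} and (c), the matrix $g$ of Lemma \ref{lem:frame} is a frame of $f^*E$ on all of $V^\times$. Hence $f^*E$ extends.
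\end{proof}

\begin{example}
For $k=3$ the construction gives the divisor
\[
x_1x_2\sum_{j=0}^{2N}c_j\,x_1^jx_2^{2N-j}=0\quad\text{in }\C^{2N+3}.
\]
\end{example}

\begin{remark}\label{rem:infinite}
For $k\geq3$, the unipotent radical of the group of $D_{k,N}$ has dimension at least $2N$. So the normal crossing class contains infinitely many castling classes. The dependence on $N$ cannot be removed, since by \cite[\S4]{Bis23} every linear free divisor of dimension at least $3$ has a connection which does not extend.
\end{remark}

\begin{corollary}\label{cor:resolve}
Let $(X,D)$ be birationally Morita equivalent to the normal crossing divisor in $\C^k$. For example, it may be a quiver linear free divisor, or any linear free divisor with trivial generic stabilizer. Let $H$ be a connected reductive group. Then every $H$-connection on $X^\times$ is carried by a birational Morita equivalence to one which extends over a linear free divisor.
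\end{corollary}
\begin{proof}
We may assume that $X=\C^k$ and $k\geq2$. Embed $H$ in $GL(m,\C)$ and apply Theorem \ref{thm:resolve} to the associated vector bundle, with $N$ large. As in the proof of \cite[Theorem 3.2]{Bis23}, the pulled-back $H$-bundle is then given by a holomorphic map from $V_{k,N}^\times$ to the affine variety $GL(m,\C)/H$. This map extends by Hartogs' theorem. So the $H$-bundle extends, and the connection extends with it.
\end{proof}

\subsection*{Obstructions}

\begin{theorem}\label{thm:negative}
Let $(V,D)$ be a linear free divisor which is not birationally Morita equivalent to the normal crossing divisor in $\C$ or $\C^2$. Then there is a connection $E$ on $V^\times$ with the following properties.
\begin{enumerate}
\item No birational Morita equivalence carries $E$ to a connection which extends over a reductive linear free divisor.
\item If $D$ is irreducible, then no birational Morita equivalence carries $E$ to a connection which extends over any linear free divisor.
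\end{enumerate}
\end{theorem}

The second part applies, for instance, to the discriminant of binary cubics. The obstruction comes from endomorphisms.

\begin{lemma}\label{lem:brick}
Let $(V,D)$ be a reductive linear free divisor, and let $E$ be an indecomposable connection on all of $V$ with finite monodromy. Then $\End(E)=\C$.
\end{lemma}
\begin{proof}
A subgroup of finite index in $\pi_1(G)$ acts trivially on $E$ over $U$, hence everywhere. So $E$ is equivariant for a finite cover $G'$ of $G$, which is reductive. Let $W$ be the fibre of $E$ at the origin. Since $V$ is Stein, the evaluation map $H^0(V,E)\to W$ has a linear section. Averaging over a maximal compact subgroup makes this section equivariant. The resulting map $W\otimes\cO\to E$ is an isomorphism near the origin. It is then an isomorphism everywhere, because $G$ contains the scalars.

As $E$ is indecomposable, $W$ is irreducible. An endomorphism of $E$ is an equivariant map $V\to\End(W)$. The central one-parameter subgroup which scales $V$ acts trivially on $\End(W)$. So this map is constant, and it is a scalar by Schur's lemma.
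\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
By Proposition \ref{prop:lfd} we may view the $P_i$ as subgroups of finite index in $P$. Let $S$ be the finite $P$-set $\bigsqcup_iP/P_i$. We claim that $|S|\geq3$. Otherwise $k\leq2$, and either all $P_i$ equal $P$, or $k=1$ and $P_1$ has index $2$. Since $V$ is simply connected, the meridians generate $P$ as a normal subgroup. This excludes the second case, in which $P_1$ would be a proper normal subgroup containing $\mu_1$. In the first case the meridians are central, so $P=H_1(U,\Z)=\Z^k$. By Theorem \ref{thm:main} this contradicts the hypothesis.

By Section \ref{sec:groupoids}, a connection on $V^\times$ amounts to a representation of $P$ with filtrations $F_s$, for $s\in S$, such that $\gamma F_s=F_{\gamma s}$ for all $\gamma\in P$. We first construct an $S$-filtered vector space without a group action. Let $\theta$ be a nonzero nilpotent endomorphism of $J=\C^2$, and let $W_0=J^3$. For three of the elements of $S$, use the flags
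\begin{gather*}
J\oplus0\oplus0\ \subset\ J\oplus J\oplus 0,\qquad\qquad 0\oplus0\oplus J\ \subset\ 0\oplus J\oplus J,\\
\{w_1=w_2=w_3\}\ \subset\ \{w_1-w_3=\theta(w_2-w_3)\}.
\end{gather*}
For the other elements use filtrations with one jump. Index the filtrations so that no two have the same set of jumps. An endomorphism preserving the first two flags is block diagonal. If it also preserves the third, then its three blocks are equal and commute with $\theta$. So the filtered space $W_0$ has the local endomorphism algebra $\C[\theta]$, and is indecomposable.

Let $\bar P$ be the image of $P$ in the permutation group of $S$. Let
\[
W=\bigoplus_{\gamma\in\bar P}\gamma W_0,\qquad F_sW=\bigoplus_{\gamma\in\bar P}\gamma\big(F_{\gamma^{-1}s}W_0\big),
\]
and let $E$ be the corresponding connection. Its monodromy is finite, and $\theta$ induces a nonzero nilpotent endomorphism of $E$. The $S$-filtered spaces $\gamma W_0$ are indecomposable. They are pairwise non-isomorphic, as one sees from their jumps, and $P$ permutes them transitively. By the Krull--Schmidt theorem, a nonzero $P$-stable direct summand of $W$ contains a copy of each of them, so it is all of $W$. Hence $E$ is indecomposable.

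A Morita equivalence preserves indecomposability, endomorphism algebras and finiteness of monodromy. So the first assertion follows from Lemma \ref{lem:brick}. If $D$ is irreducible, then so is every equivalent divisor, and the second assertion follows from the first by Proposition \ref{prop:reduce}.
\end{proof}

The two excluded classes are true exceptions: in $\C$ there is nothing to extend, and in $\C^2$ every connection extends. Castling preserves reductivity. So for the normal crossing divisor in $\C^k$ with $k\geq3$, some connections extend over no member of the castling class, while every connection extends over some linear free divisor in the birational Morita class.

\end{document}
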